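# One pass suffices for a (1/2 − ε)-approximation to submodular knapsack

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic single-pass (1/2 − ε)-approximation for maximizing a monotone submodular function under a knapsack constraint of capacity K. It uses O(K) space for every fixed ε > 0. The best previous single-pass ratio was 0.4 − ε, and no algorithm whose space is independent of the stream length beats 1/2. The single-pass approximability of the problem is therefore exactly 1/2. We also obtain ratio 1/2 − ε for any fixed number of knapsack constraints, if each may be exceeded by a factor 1 + ε.

## 1. Introduction

Items arrive one at a time in adversarial order. Item e has a cost c(e) ∈ {1,…,K}, where K ≥ 2. A set is *feasible* if its total cost is at most K. We want a feasible set maximizing a nonnegative monotone submodular function f, and we write OPT for the optimal value. The algorithm may query f on subsets of the stored items and the current item. Space is the number of stored items and numbers.

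### Previous results

For unit costs, Badanidiyuru, Mirzasoleiman, Karbasi and Krause [2] obtained ratio 1/2 − ε in one pass, and Kazemi et al. [11] reduced the space to O(K/ε). Feldman, Norouzi-Fard, Svensson and Zenklusen [5] proved this ratio optimal: for every ε > 0 and all sufficiently large K, a single-pass (1/2 + ε)-approximation needs Ω(εn/K³) memory on streams of n unit-cost items. This holds even with randomization and queries to infeasible sets.

For general costs, the known ratios in space near-linear in K are as follows.

| Reference | Ratio | Passes |
|---|---|---|
| Yu, Xu, Cui [13] | 1/3 − ε | 1 |
| Huang, Kakimura, Yoshida [10] | 4/11 − ε | 1 |
| Huang, Kakimura [8] | 2/5 − ε | 1 |
| Huang, Kakimura [7]; Avdiukhin, Yaroslavtsev, Zhou [1] | 1/2 − ε | O(1/ε) |
| **This paper** | **1/2 − ε** | **1** |

To our knowledge, the single-pass gap between 2/5 and 1/2 has remained open. The unit-cost threshold does not extend to every natural constraint. For partition matroids of rank k, Hajiaghayi, Mittal and Monemizadeh [6] recently ruled out single-pass ratios above 0.31857 with k·polylog(n) bits.

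### New results

Let m ≤ K be the largest cardinality of a feasible set.

**Theorem 1.** Fix ε, γ ∈ (0,1). There is a deterministic single-pass algorithm that returns a feasible set of value at least (1/2 − ε)·OPT. It uses space O(min{K, m log K + K^γ}). It makes O(K^γ) queries per item and O(K^γ) queries at the end.

Now suppose there are d constraints c_j(S) ≤ K, with real costs c_j(e) ∈ [0,K] satisfying Σ_j c_j(e) ≥ 1. Yu, Xu and Cui [13] obtain ratio 1/(1 + 2d) − ε for d knapsack constraints without exceeding the budgets. An arbitrarily small excess removes the dependence of the ratio on d.

**Theorem 2.** Fix d and ε > 0. There is a deterministic single-pass algorithm with space O(K) that returns a set S with c_j(S) ≤ (1 + ε)K for all j and f(S) ≥ (1/2 − ε)·OPT.

The hidden constants depend only on ε, γ and d. They are very large, and of tower type in Theorem 1, so the algorithms are not practical. They may query infeasible sets, as the lower bound of [5] allows.

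### Approach

We start from the idea behind the constant-advice algorithm of Böckenhauer, Frei and Rossmanith [3] for removable online knapsack with additive values. A constant-length advice string describes an optimal solution coarsely, in order of arrival. Each important item gets a *slot* that keeps the cheapest matching item, so exact costs never have to be communicated. Minor items are packed in advised phases, and a level system handles the unknown scale of the values. A streaming algorithm can run all advice strings in parallel.

Submodularity creates two obstacles.

First, the marginal values of the small optimal items depend on what the algorithm has already taken. In Section 3 we therefore construct the advice adaptively, using a price that rises when the algorithm spends faster than the optimum. This gives ratio 1/2 − ε with a slight excess in cost.

Second, replacing the item in a slot by a cheaper one invalidates all later choices. Starting a new branch after each replacement can create on the order of K^(k−1) branches for k slots. In Section 4 a Ramsey argument shows that O(K^γ) branches suffice. Section 5 combines the two tools to remove the excess.

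We also use several ideas from elsewhere. Taking the first item that resembles the next optimal item appears in Huang, Kakimura, Mauras and Yoshida [9]. Our quadratic potential is of the kind used in queueing control [12]. The pigeonhole step in Section 4 is the end-homogeneous construction of Erdős and Rado [4]. The estimator in Section 6 follows the threshold method of [2, 11].

## 2. Preliminaries

Subtracting f(∅), we may assume f(∅) = 0. Write f(e | S) = f(S ∪ {e}) − f(S). This is nonincreasing in S, and it is zero if e ∈ S.

We allow d constraints throughout, except in Section 4. The *size* of e is the vector s(e) = (c_j(e)/K)_j ∈ [0,1]^d, and its *volume* is w(e) = Σ_j s_j(e) ≥ 1/K. Both extend additively to sets. Every single item is feasible, and every feasible set has volume at most d.

We use three standard facts.

**(F1)** f(X) ≤ f(R) + Σ_{e∈X} f(e | R) for all sets X and R.

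**(F2)** If X_1,…,X_q are disjoint subsets of X, then f(X ∖ X_i) ≥ (1 − 1/q)f(X) for some i. Indeed, submodularity gives Σ_i (f(X) − f(X ∖ X_i)) ≤ f(X).

**(F3)** A set of volume at most V is a union of at most 2V + 1 feasible sets. To see this, scan the items and start a new part whenever the current nonempty part would exceed volume 1. Each part is a singleton or has volume at most 1, and any two consecutive parts have total volume above 1.

A stream is *normalized* if every feasible set has value at most 1. We remove this assumption in Section 6.

## 3. Constant advice with a small excess in cost

For α, δ ∈ (0, 1/4], define

$$\kappa=\frac{12d}{\delta^2},\qquad W=\frac{\delta}{3d\kappa},\qquad \beta=\beta(\alpha,\delta)=\frac{\delta\alpha W}{8d}.$$

An item is *big* if w(e) > α and *small* if w(e) ≤ β.

A *bucket* with base S and price vector p ≥ 0 starts as A = ∅. It accepts each arriving small item e that satisfies

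$$f(e\mid S\cup A)\ge\langle p,s(e)\rangle .$$

It stops, and is called *full*, once w(A) ≥ β. Thus w(A) < 2β always.

A *program* maintains a set S, initially empty, and executes a sequence of instructions of three kinds.

- **Slot(x, y).** Read the stream until an item e arrives with s(e) ≤ x coordinatewise and f(e | S) ≥ y. Add e to S.
- **Buy(p).** Read the stream until a new bucket with base S and price p is full. Add its contents to S.
- **Cover(p).** Start a bucket with price p whose base is a frozen copy of the current S. It runs in the background on the subsequent items. Go to the next instruction immediately.

Background buckets keep running after the last instruction. The *result* R is the union of S and all buckets. It only grows over time.

We consider programs with at most 3d/β instructions, all of whose numerical parameters are multiples of β in [0,κ]. The number of these programs depends only on d, α and δ.

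**Lemma 3.** Let O be a feasible set in a normalized stream, and suppose each item of O is big or small. Then some program has a result R with

$$s_j(R)\le s_j(O)+3\delta\quad\text{for all }j,\qquad f(O)\le 2f(R)+2\delta .$$

**Proof.** Knowing the stream and O, we write the program one instruction at a time. As we go, we *settle* items of O and give each a nonnegative *charge*. Let U be the list of unsettled items in order of arrival. We maintain that every item of U arrives after the program's current position.

Let H be the union of the Buy buckets so far. Define the *lead*

$$\ell=s(H)-s(\text{settled small items})\in\mathbb R^d,$$

and let ℓ⁺ be its coordinatewise positive part.

*Construction.* While U is nonempty, proceed as follows.

Suppose the first item o of U is big. Append Slot(x, y), where x is s(o) rounded up and y is f(o | S) rounded down to multiples of β. Settle o with charge f(o | S), evaluated before the instruction. The item o itself qualifies, so the instruction ends no later than the arrival of o.

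Otherwise, let P be the longest prefix of U that consists of small items and has volume at most W. It is nonempty. Let p be κℓ⁺ rounded down to multiples of β. Consider a bucket with base S and price p, started at the current position.

- If it becomes full at or before the arrival of the last item of P, append Buy(p). Let Q be the set of items of P that have arrived when it becomes full.
- Otherwise append Cover(p), and let Q = P.

Settle each o ∈ Q with charge ⟨p, s(o)⟩.

In every case the remaining items of U still lie in the future. Each o ∈ Q is examined by the bucket, so it is either accepted or has marginal value below its charge with respect to a subset of R. Hence

$$f(o\mid R)\le \operatorname{charge}(o)\qquad\text{for every settled }o. \tag{1}$$

*One step.* Let Φ(ℓ) = (κ/2)‖ℓ⁺‖₂². Consider a Buy or Cover step that changes ℓ by Δ. Then ‖Δ‖_∞ ≤ max(2β, W) = W. By the acceptance rule, the increase of f(S) minus the new charges is at least ⟨p,Δ⟩. The gradient of Φ is κℓ⁺, which is κ-Lipschitz. Therefore

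$$\Phi(\ell+\Delta)-\Phi(\ell)\le\kappa\langle\ell^+,\Delta\rangle+\tfrac\kappa2\|\Delta\|_2^2\le\langle p,\Delta\rangle+\left(\beta+\tfrac{\kappa W}2\right)\|\Delta\|_1\le\langle p,\Delta\rangle+\kappa W\|\Delta\|_1. \tag{2}$$

A Slot step leaves ℓ unchanged and increases f(S) by at least its charge minus β. There are at most d/α Slot steps, and βd/α ≤ δ/8.

*The lead stays small.* We show by induction that ℓ_j ≤ δ for all j after every step. Suppose this holds before a step. After the step we have ℓ_j ≤ δ + 2β, and so

$$s_j(S)\le s_j(O)+\ell_j+\beta d/\alpha\le 2. \tag{3}$$

By (F3) and normalization, f(S) ≤ 4d + 1 ≤ 5d. The sum of ‖Δ‖₁ over all steps so far is at most w(H) + w(O) ≤ 3d. Summing (2), including the Slot steps, and using 3dκW = δ gives

$$f(S)-\sum_{o\text{ settled}}\operatorname{charge}(o)\ \ge\ \Phi(\ell)-2\delta. \tag{4}$$

Charges are nonnegative, so Φ(ℓ) ≤ 6d. Thus ℓ_j ≤ √(12d/κ) = δ, which completes the induction. In particular, all parameters lie in [0,κ].

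*Length of the program.* Each Buy step adds volume at least β to H, so there are at most 2d/β of them. A Cover step settles all of P. By maximality of P, either w(P) > W − β ≥ W/2, or P is followed in U by a big item, or P exhausts U. So the number of Cover steps is at most

$$2d/W+d/\alpha+1\le 4d/(\alpha W).$$

The construction therefore ends, with all of O settled, after at most 2d/β + 5d/(αW) ≤ 3d/β instructions.

*Conclusion.* The Cover buckets have total volume at most 2β·4d/(αW) = δ. With (3) and ℓ_j ≤ δ, this gives s_j(R) ≤ s_j(O) + 3δ. By (F1), (1) and (4),

$$f(O)\le f(R)+\sum_{o\in O}\operatorname{charge}(o)\le f(R)+f(S)+2\delta\le 2f(R)+2\delta.\qquad∎$$

## 4. Matching a few items with no excess in cost

In this section d = 1 and costs lie in {1,…,K}. Submodularity is not used. Let χ(e | U) be any function that assigns one of r *colors* to an item e and a set U, and that can be evaluated on stored items. Later it will be a rounded marginal value.

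The cost of a tuple is the sum of the costs of its entries, and entries may repeat. For a tuple a = (a_1,…,a_j), write A_i = {a_1,…,a_i}, with A_0 = ∅.

**Definition.** The tuple a is a *replica* of b = (b_1,…,b_j) over a set B if c(a) ≤ c(b) and, for some permutation π,

$$\chi(a_i\mid B\cup A_{i-1})=\chi(b_{\pi(i)}\mid B\cup A_{i-1})\qquad(i=1,\dots,j).$$

A replica of a set is a replica of any enumeration of it.

Replicas concatenate. If a is a replica of b over B, and a′ is a replica of b′ over B ∪ A_j, then aa′ is a replica of bb′ over B.

**Lemma 4.** Fix k, r and γ > 0. For any stored set B, there is a deterministic streaming structure D_{k,γ}(B) that maintains a list of tuples of length at most k with the following property. At all times, every nonempty set of at most k items read so far has a replica over B in the list. The space (excluding B), the length of the list, and the number of evaluations of χ per item are O(K^γ).

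We first record an elementary fact.

**Lemma 5.** Let θ = 1 + 1/k, N ≥ 1 and μ = 2 + log_θ N. Suppose more than μ^(L−1) reals lie in an interval of length N and are pairwise at least 1 apart. Then they include z_1 < … < z_L with

$$z_{j+1}-z_j\ge k(z_j-z_1)\qquad(1\le j<L). \tag{5}$$

Property (5) is inherited by subsequences.

**Proof.** We use induction on L, the case L = 1 being trivial. Let z* be the largest number. Group the others according to the interval [θ^i, θ^(i+1)) that contains their distance to z*. There are at most μ − 1 groups, so one has more than (μ^(L−1) − 1)/(μ − 1) ≥ μ^(L−2) members. By induction it contains a suitable sequence of length L − 1. This group has diameter at most θ^i/k and distance at least θ^i from z*, so we may append z*.

Passing to a subsequence can only increase the left side of (5) and decrease the right side. ∎

### Proof of Lemma 4

We use induction on k, for all γ and B simultaneously. For k = 1, keep a cheapest item of each color χ(· | B).

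Let k ≥ 2. Run D′ = D_{k−1,γ/3}(B), which handles sets of fewer than k items. For each of the r^k color vectors (g_1,…,g_k), we run a separate copy of the construction below. That copy handles the sets O = {o_1,…,o_k} with χ(o_i | B) = g_i for all i.

**Slots and the clock.** Time t is the moment after t items have been read. Let ρ_i(t) be the least cost of an item e among the first t with χ(e | B) = g_i. Set ρ_i(t) = K + 1 if there is no such item. The *clock*

$$x(t)=\sum_{i=1}^k\bigl(K+1-\rho_i(t)\bigr)$$

is a nondecreasing integer in [0, kK].

**Checkpoints.** A *checkpoint at time t* copies the current list of D′. For each tuple a in that list, of length j say, it runs D_{k−j,γ/3}(B ∪ A_j) on the items after time t. It lists the concatenations of a with the tuples of that structure. A checkpoint takes space O(K^(2γ/3)).

Once O has arrived, the checkpoint lists a replica of O in each of the following cases.

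- **(C1)** Some but not all items of O arrived by time t.
- **(C2)** All items of O arrived after time t, and c(o_i) ≥ ρ_i(t) for some i.

Case (C1) follows by concatenation. In case (C2), some item e among the first t has color g_i and cost at most c(o_i). The copied list contains a replica of {e}, which is also a replica of {o_i}. Concatenate it with a replica of O ∖ {o_i}.

**The tree.** Let N ≥ 2 be a constant chosen below, and let h be least with N^h > kK. Consider the complete N-ary tree of intervals on {0,…,N^h − 1}. A node of height i is an interval of N^i integers.

We create a node X when the clock first takes a value in X, and call that time t_X. The node is *open* while the clock stays in X, and *closed* afterwards. Let t′_X be the last time so far at which the clock is in X. The *items of X* are those numbered t with t_X < t ≤ t′_X. The root never closes, and every item is an item of the root.

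Each non-leaf node X stores the following for every child Y that is created.

1. **Two checkpoints:** one at time t_Y, and one at time t′_Y when Y closes. We detect the closing when the next item arrives, and make the checkpoint before passing that item to any substructure.
2. **Representatives of Y.** Let Z_Y be the set of representatives of the earlier children of X. The *profile* of an item e of Y is the vector (χ(e | B ∪ U)) indexed by all U ⊆ Z_Y. For each profile, X keeps a cheapest item of Y having that profile.

The child Y has at most r^(2^|Z_Y|) representatives. Since X has at most N children, it stores a number of representatives bounded in terms of r and N alone.

A k-tuple b of items of Y is *fresh in Y* if

$$\chi(b_i\mid B)=g_i\quad\text{and}\quad c(b_i)<\rho_i(t_Y)\qquad\text{for all }i.$$

Such a tuple satisfies

$$\rho_i(t'_Y)\le c(b_i)<\rho_i(t_Y)\qquad\text{for all }i. \tag{6}$$

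The clock is constant in a leaf, so a leaf has no fresh tuple.

**Pruning.** When X closes, call a child Y *resolved* if the following holds:

> Every fresh tuple of representatives of Y has a replica (a_1,…,a_k) over B that consists of representatives stored at X and has a_1,…,a_{k−1} ∈ Z_Y.

This can be tested with constantly many evaluations of χ. Delete every resolved child and all its descendants, with the data stored at them. The data stored at X itself is kept.

The output list consists of the list of D′, the lists of all surviving checkpoints, and all k-tuples of representatives stored at a common surviving node.

**Correctness.** Suppose O has arrived. Let X be a lowest surviving non-leaf node whose items include O.

Suppose first that O is not contained in the items of a single child of X. Let the earliest item of O have number t, and let Y be the child containing x(t). If t = t_Y, then (C1) applies at t_Y, because k ≥ 2. Otherwise this item is an item of Y and some item of O comes after t′_Y, so (C1) applies at t′_Y.

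Now suppose O consists of items of a child Y. If (o_1,…,o_k) is not fresh in Y, then (C2) applies at t_Y.

If it is fresh, then Y is not a leaf. By the choice of X, the child Y has been deleted. Since X survives, Y was resolved. Let b_i be the representative of Y with the same profile as o_i. Then c(b_i) ≤ c(o_i), so b is fresh. Hence b has a listed replica a with A_{k−1} ⊆ Z_Y. The items b_i and o_i have the same color over B ∪ U for every U ⊆ Z_Y. So a is also a replica of O.

**Few children survive.** Put Γ = r^(k·2^(k²)) and L = (2Γ)^k, and let μ be as in Lemma 5.

*Claim. A closed node X has at most 2μ^(L−1) unresolved children.*

Suppose it has more. From each unresolved child Y choose a *witness*, that is, a fresh tuple b of representatives with no replica of the required form. Inequality (6) has two consequences.

- A witness from a later child is cheaper in every coordinate than a witness from an earlier child.
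- The number z(b) = k(K + 1) − c(b) satisfies x(t_Y) < z(b) ≤ x(t′_Y), so it lies in the interval Y.

Keep every second witness, starting with the first. Their z-values are separated by at least the length of a child. After rescaling, Lemma 5 gives a pool of L witnesses whose z-values satisfy (5).

For i = 1,…,k − 1, do the following. Remove the earliest witness from the pool and call it b^i. Classify each remaining witness b by the colors χ(b_j | B ∪ U), for all j and all sets U of entries of b^1,…,b^i. Keep only a largest class.

There are at most Γ classes, so a round takes a pool of n ≥ 2 witnesses to one of at least n/(2Γ). At least two witnesses remain at the end. Call the earliest two b^k and b^(k+1). By construction:

> (∗) Let i ≤ k, and let U be a set of entries of b^1,…,b^(i−1). For each j, the j-th entries of b^i,…,b^(k+1) all have the same color over B ∪ U.

For i = 1 this holds because that color is g_j.

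By (5), c(b^k) − c(b^(k+1)) ≥ k(c(b^1) − c(b^k)). So some coordinate j satisfies

$$c(b^k_j)-c(b^{k+1}_j)\ \ge\ c(b^1)-c(b^k). \tag{7}$$

Choose a permutation π with π(k) = j, and set

$$a_i=b^i_{\pi(i)}\quad(i<k),\qquad a_k=b^{k+1}_j .$$

By (∗), the items a_i and b^k_{π(i)} have the same color over B ∪ A_{i−1}, for every i ≤ k. Since costs decrease in every coordinate,

$$\sum_{i<k}\Bigl(c(a_i)-c(b^k_{\pi(i)})\Bigr)\le\sum_{i<k}\Bigl(c(b^1_{\pi(i)})-c(b^k_{\pi(i)})\Bigr)\le c(b^1)-c(b^k).$$

By (7), the saving on a_k pays for this excess, so c(a) ≤ c(b^k). Thus a is a replica of b^k. It consists of representatives stored at X, and its first k − 1 entries come from children earlier than that of b^k. This contradicts the choice of b^k as a witness and proves the claim.

**Space.** The constant L does not depend on N, and μ = O(log N). We can therefore fix N so that 2μ^(L−1) ≤ N^(γ/3).

All descendants of a closed node are closed. By the claim, the subtree of a closed node of height i has at most 2N^(iγ/3) surviving nodes. There is one open node of each height, and it has at most N closed children. Since N^h ≤ NkK, the number of surviving nodes is at most

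$$\sum_{i=0}^h\bigl(1+2N\cdot N^{i\gamma/3}\bigr)=O(K^{\gamma/3}).$$

Each node stores O(1) representatives and at most 2N checkpoints, each of size O(K^(2γ/3)). The total is O(K^γ). The same count bounds the length of the list and the number of evaluations per item. ∎

## 5. The algorithm for normalized streams

Let ε = 1/q for an integer q ≥ 4. Define

$$\alpha_0=\tfrac14,\qquad \delta_i=\varepsilon^2\alpha_i/6,\qquad \alpha_{i+1}=\beta(\alpha_i,\delta_i)\qquad(0\le i<q).$$

The q volume ranges (α_{i+1}, α_i] are disjoint. Apply (F2) to an optimal set, and recall that OPT ≤ 1. We obtain an index i and a feasible set O such that

$$f(O)\ge \mathrm{OPT}-\varepsilon,\quad\text{and every item of }O\text{ is big or small for }(\alpha_i,\delta_i). \tag{8}$$

### One constraint

For each i < q, write α = α_i, δ = δ_i and β = α_{i+1}, and run the following in parallel.

**(a)** Run all programs of Section 3. Abort a program as soon as its result becomes infeasible.

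**(b)** Maintain a set T, initially empty. Add each small item e with f(e | T) ≥ w(e)/α.

**(c)** Run D_{k,γ}(∅) on the big items, with k = ⌊1/α⌋ and χ(e | U) = ⌊f(e | U)/(εα)⌋. Normalization bounds the number of colors by 1 + 1/(εα).

The candidates are the results of (a), the set T, and the sets A_j and A_{j−1} ∪ T for each tuple (a_1,…,a_j) listed in (c). Return the best feasible candidate over all i.

**Lemma 6.** On a normalized stream, the returned value ALG satisfies 2·ALG ≥ OPT − 3ε. The space is O(m + K^γ), and O(K^γ) queries are made per item and at the end.

**Proof.** We first check that w(T) ≤ α always. If this holds before an insertion, then afterwards w(T) ≤ α + β ≤ 1. So T is feasible, and the acceptance rule gives w(T) ≤ αf(T) ≤ α.

Parts (a) and (b) thus hold constantly many feasible sets. With Lemma 4, this gives the resource bounds.

Take i and O from (8). Let O_b and O_s be the big and small items of O.

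*Case 1: w(O_s) > εα.* Since β ≤ ε²α/2, we can greedily form q disjoint subsets of O_s, each of volume in [ε²α/2, ε²α]. By (F2), deleting a suitable one leaves a set O′ with

$$f(O')\ge \mathrm{OPT}-2\varepsilon,\qquad w(O')\le 1-\varepsilon^2\alpha/2=1-3\delta.$$

Apply Lemma 3 to O′. The resulting program has a feasible result R, so it is never aborted. It satisfies 2f(R) ≥ OPT − 2ε − 2δ ≥ OPT − 3ε.

*Case 2: w(O_s) ≤ εα.* Each item of O_s was either added to T or rejected by the threshold. Hence

$$\sum_{o\in O_s}f(o\mid T)\le w(O_s)/\alpha\le\varepsilon. \tag{9}$$

If O_b is empty, then (F1) gives f(T) ≥ OPT − 2ε, and we are done.

Otherwise let j = |O_b| ≤ k. Part (c) lists a replica (a_1,…,a_j) of O_b. Its cost is at most c(O_b), so A_j is feasible. Since a_j is big, w(A_{j−1}) ≤ 1 − α, so A_{j−1} ∪ T is feasible too.

Number O_b as o_1,…,o_j in the order given by the replica's permutation. Equality of colors gives

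$$\sum_{u=1}^j f(o_u\mid A_{j-1})\le\sum_{u=1}^j f(o_u\mid A_{u-1})\le\sum_{u=1}^j\bigl(f(a_u\mid A_{u-1})+\varepsilon\alpha\bigr)\le f(A_j)+\varepsilon .$$

Combining this with (F1), (8) and (9), we obtain

$$\mathrm{OPT}-\varepsilon\le f(O)\le f(A_{j-1}\cup T)+f(A_j)+2\varepsilon\le 2\,\mathrm{ALG}+2\varepsilon.\qquad∎$$

### Several constraints

Run only part (a), for every i. Abort a program when some coordinate of the size of its result exceeds 1 + ε, and return the best remaining result.

Apply Lemma 3 to the set O from (8). Since 3δ_i ≤ ε, the resulting program is not aborted, and again 2·ALG ≥ OPT − 3ε. Every item has volume at least 1/K, so the space is O(K).

## 6. Removing the normalization

Discard all items with f({e}) = 0, as they never contribute value. Let OPT_t be the optimum over the first t items. Let M_t be the largest value of a set of volume at most d among those items. By (F3),

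$$\mathrm{OPT}_t\le M_t\le(2d+1)\,\mathrm{OPT}_t .$$

**Estimating M_t.** For each v ∈ {2^j : j ∈ ℤ}, define a set G_v, initially empty. It accepts an arriving item e if f(G_v) < v and f(e | G_v) ≥ v·w(e)/d. Call v *reached* once f(G_v) ≥ v.

- If v is not reached, then w(G_v) ≤ d·f(G_v)/v < d. Also, (F1) gives M_t ≤ f(G_v) + v < 2v.
- If v is reached, then G_v is a set of volume below d together with one more item. Hence M_t ≥ v/2.

So for t ≥ 1 there is a largest reached value λ_t. It is nondecreasing in t, and

$$\lambda_t/2\le M_t<4\lambda_t. \tag{10}$$

We store only λ_t and the nonempty sets G_v with v > λ_t. Each of these has volume at most 4dλ_t/v. Their total volume is therefore at most 4d, so together they hold O(K) items. Only O(log K) of them are nonempty. For d = 1 each is feasible, so they also hold O(m log K) items.

After an item e has been processed, every v ≤ f({e})/2 is reached, because an unreached v has M_t < 2v. Every v > dK·f({e}) rejects e. So an update needs only O(log K) queries.

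**Levels.** When item t arrives, first update λ_t. Then keep one copy of the algorithm of Section 5, run on f/v, for each power of two v with

$$4\lambda_t\le v\le 4\lambda_t/\varepsilon .$$

Start a copy when its v enters this range, and delete it when v leaves. Finally, pass item t to all current copies. There are O(log(1/ε)) copies at any time. By (10), each of them sees a normalized stream. At the end, return the best of their outputs.

**Proof of Theorems 1 and 2.** Let n be the length of the stream, and consider the copy with v = 4λ_n. By (10), v ≤ 8(2d + 1)·OPT.

Suppose this copy was started at item t > 1. Then v > 4λ_{t−1}/ε, so OPT_{t−1} < εv. By subadditivity, the items it sees contain a feasible set of value at least OPT − εv. The same is trivially true if t = 1.

By Section 5, the output S of this copy satisfies 2f(S) ≥ OPT − 4εv. Hence

$$f(S)\ge\Bigl(\tfrac12-16(2d+1)\varepsilon\Bigr)\mathrm{OPT}.$$

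Rescaling ε gives the ratio in both theorems. The cost guarantees are those of Section 5. The space and query bounds follow by adding the bounds for the estimator to those for the constantly many copies. ∎

Together with the lower bound of [5], Theorem 1 shows that 1/2 is the exact single-pass approximation threshold for monotone submodular maximization under a knapsack constraint.
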